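# A Round to Spare: A Short Proof of the Agenda Setter's Dictatorial Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ali, Bernheim, Bloedel, and Console Battilana show that an agenda setter who makes proposals in real time, and has enough rounds, is effectively a dictator exactly when the collective choice problem is *manipulable*. This paper gives one short proof of all three forms of their theorem, covering finite policy spaces, fine grids, and compact policy spaces with indifference. The proof needs no characterization of equilibrium outcomes. A single deviation shows that a spare round at the start of the game is worth at least as much to the agenda setter as an unannounced round at the end. The pigeonhole principle then bounds the number of rounds she needs.

## 1 Introduction

A legislature can vote on every bill and still have little influence on the law, if one person chooses the bills. How far that person's power extends is an old question in political economy. Our aim is to give a short explanation of one of its sharpest answers.

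McKelvey (1976) shows that majority cycles let an agenda setter lead myopic voters to any policy she likes. Shepsle and Weingast (1984) show that foresight protects voters when the agenda is fixed in advance. Ali, Bernheim, Bloedel, and Console Battilana (2022, 2023), henceforth ABBC, find that this protection can vanish when each proposal is chosen after the previous vote. They call a problem *manipulable* if the agenda setter and some majority can jointly improve on every policy that is not among her favorites. Informally, their conclusion is this:

> **Main Result (ABBC).** *A long enough horizon guarantees the agenda setter her best payoff, exactly or approximately, from every default and in every equilibrium, precisely when the problem is manipulable.*

Their Theorems 1, 2, and 3 make this precise for finite policy spaces, for fine grids in a compact space, and for compact spaces under a refinement on tie-breaking. We prove all three at full strength, including equilibrium existence. Numbered references and comparisons are to the 2022 version of their paper.

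ABBC's proof, the only earlier one we know, begins by solving the game. This is quick when there are finitely many policies and no ties. In general, they introduce an "almost-strict" acceptance correspondence, use it to describe the outcomes of the one-round game, and represent each equilibrium outcome as a composition of selections from the resulting correspondence. They then derive a uniform lower bound on utility gains by a semicontinuity argument, and sum these gains over rounds, once for grids and once for compact spaces. Altogether they use seven lemmas and four auxiliary claims.

We replace the characterization and the estimates with two observations. First, *an agenda setter with a round to spare can play as though she did not have it*. Voters then face a choice between final outcomes that they also face, and resolve in her favor, one round later. She can therefore save the spare round for the end, and do at least as well as any improvement on the outcome of the shorter game. Second, it follows that *no policy can improve on the outcomes at two different horizons*. If $m$ policies suffice to improve on all bad policies, then $m$ rounds suffice to avoid a bad outcome. Compactness provides such a finite list, and the list survives small perturbations, so grids and compact spaces are handled together.

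Several ingredients are borrowed. The model, definitions, and theorems are ABBC's. Our first observation rests on two facts that they also use, in their Claims 2–4: a vote depends only on the final outcomes at stake, and an outcome reached from one round is also reached from the next. What is new is to combine these facts in one deviation, in the spirit of strategy stealing, and to finish by counting. Our equilibrium is their "greedy" one with a different tie-breaking rule, and our grid lemma is one direction of their Lemma 3. Covering a compact set by sets of dominated points is the device that Bergstrom (1975) and Walker (1977) use to find maximal elements. We prove everything that we use.

Section 2 shows the deviation at work in an example, and Section 3 sets out the model. Section 4 states and proves the theorems. Section 5 records some by-products, and Section 6 concludes. The Appendix proves three supporting lemmas.

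## 2 An Example

Three voters and an agenda setter divide 100 perfectly divisible cents, as in ABBC's Appendix A.3. We list the voters' shares; the agenda setter keeps the rest. Consider the policies

$$p=(30,20,10),\qquad q=(0,20,10),\qquad r=(0,0,10),\qquad s=(0,0,0).$$

In the last round, the agenda setter expropriates the richest voter and leaves the other two as they were. She thus turns $p$ into $q$, $q$ into $r$, and $r$ into $s$. The indifferent voters must go along in equilibrium, since she could otherwise buy their votes for an arbitrarily small sum. In earlier rounds such bribes may fail, because she can take them back. Suppose, however, that voters always settle the same choice between final outcomes in the same way.

- **Two rounds left, default $p$.** She proposes $q$, as if one round were left. Passage leads to $r$ and rejection to $q$. Voters face this very choice in the last round at default $q$, where they choose $r$. So she obtains $r$, the best outcome that two voters would accept in place of $q$. Likewise, two rounds take her from $q$ to $s$.
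- **Three rounds left, default $p$.** She proposes $q$, as if two rounds were left. Passage leads to $s$ and rejection to $r$. Voters face this choice with two rounds left at default $q$, where they choose $s$. So she takes everything.

In each case, she wins by copying a vote that she would win one round later. The general proof uses the same deviation.

## 3 Model

**Collective Choice Problem.** A problem $\mathcal C$ has an odd number of voters, a non-voting agenda setter $A$, and a nonempty compact metric space $(X,d)$ of policies. Each player $i$ has a preference $\succeq_i$ represented by a continuous function $u_i$. We write $y\succ_M x$ if a majority of voters strictly prefer $y$ to $x$, and $y\succeq_M x$ if a majority weakly do. Let $u_A^*:=\max_X u_A$. Preferences are *strict* on a set if no player is indifferent between two distinct members of it.

**Legislative Procedure.** A game is specified by a finite number of rounds $T$ and an initial default $x^0$. In each round, the agenda setter proposes a policy, possibly the current default, and each voter says yes or no. The proposal replaces the default if a majority say yes. Payoffs depend only on the default left after the last round, which we call the *outcome*.

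**Solution Concept.** Strategies may be mixed and may depend on the whole history. A vote is *on $w$ against $z$* if passage leads to the outcome $w$ and rejection leads to the outcome $z$. An *equilibrium* is a subgame perfect equilibrium with as-if-pivotal voting: in every vote on $w$ against $z$, voter $i$ says yes if $w\succ_i z$ and no if $z\succ_i w$.

**Definition 1.** An equilibrium is *Non-Capricious* if:

(a) from the start of any round, after any history, play leads with probability one to an outcome determined by the current default and the number of rounds left; and

(b) whenever $w\neq z$ and $w\sim_i z$, voter $i$ either says yes in all votes on $w$ against $z$ or says no in all of them.

Given such an equilibrium, let $g_k(x)$ be the outcome from *position* $(x,k)$, where the default is $x$ and $k$ rounds remain. Thus $g_0(x)=x$. The game starts at $(x^0,T)$, and every position with $k<T$ arises after some history, on or off the equilibrium path. As-if-pivotal voting and part (b) together fix every ballot in a vote between distinct outcomes. Hence:

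$$\text{If } w\neq z,\text{ then either all votes on } w \text{ against } z \text{ pass, or all of them fail.}\tag{1}$$

## 4 The Power of a Spare Round

Section 4.1 states ABBC's theorems. Section 4.2 proves that manipulability is sufficient for dictatorial power, and Section 4.3 proves existence and necessity.

### 4.1 Manipulability and Dictatorial Power

**Definition 2.** Policy $y$ *improves on* $x$ if $y\succ_A x$ and $y\succ_M x$. Policy $x$ is *Improvable* if some policy improves on it. The problem $\mathcal C$ is *Manipulable* if every $x$ with $u_A(x)<u_A^*$ is improvable.

The first theorem concerns finite policy spaces.

**Theorem 1.** *Let $X$ be finite, let preferences be strict, and fix $T\geq |X|-1$. Then $\mathcal C$ is manipulable if and only if, from every initial default, every equilibrium of the $T$-round game yields the agenda setter's favorite policy.*

The second concerns finite approximations to $X$. A *generic $\epsilon$-grid* is a finite set $F\subseteq X$ on which preferences are strict and for which $\max_{x\in X}d(x,F)<\epsilon$. Let $I_i(x):=\{y\in X:y\sim_i x\}$. The problem satisfies *Thin Individual Indifference* if $I_i(x)\setminus\{x\}$ has empty interior for all players $i$ and policies $x$.

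**Theorem 2.** *Let $\mathcal C$ satisfy Thin Individual Indifference. Then $\mathcal C$ is manipulable if and only if, for each $\delta>0$, there are $\epsilon_\delta>0$ and $T_\delta$ with the following property. Whenever the game is played on a generic $\epsilon$-grid with $\epsilon<\epsilon_\delta$, for $T\geq T_\delta$ rounds, from any initial default in the grid, every equilibrium gives the agenda setter at least $u_A^*-\delta$.*

The third treats $X$ directly and allows any pattern of indifference.

**Theorem 3.** *Let $\mathcal C$ be any collective choice problem.*

*(a) Every game has a Non-Capricious equilibrium.*

*(b) $\mathcal C$ is manipulable if and only if, for each $\delta>0$, there is $T_\delta$ such that every Non-Capricious equilibrium, with $T\geq T_\delta$ rounds and any initial default, gives the agenda setter at least $u_A^*-\delta$.*

A grid, with the restricted preferences, is itself a collective choice problem. The lemmas below therefore apply to games played on grids.

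### 4.2 Sufficiency of Manipulability

The first lemma says that an extra round at the start is worth at least as much as an unannounced round at the end.

**Lemma 1 (Spare Round).** *In a Non-Capricious equilibrium, at every position $(x,k+1)$ with $k\geq0$,*

$$g_{k+1}(x)\ \succeq_A\ g_1\big(g_k(x)\big).$$

*Consequently, $g_{k+1}(x)\succeq_A y$ whenever $y=g_k(x)$ or $y\succ_M g_k(x)$.*

*Proof.* We use induction on $k$. For $k=0$ the two sides coincide. Let $k\geq1$ and $z:=g_k(x)$. One round of equilibrium play from $(x,k)$ leads to some default $a$ with $g_{k-1}(a)=z$. Put $w:=g_k(a)$. The inductive hypothesis at $(a,k)$ gives $w\succeq_A g_1(z)$, so it is enough to show that the agenda setter can secure $w$ at $(x,k+1)$.

Let her propose $a$. This is a vote on $g_k(a)=w$ against $g_k(x)=z$. If $w=z$, she obtains $w$ either way. If $w\neq z$, consider position $(a,k)$. Play there leads to $w$, whereas rejection leads to $g_{k-1}(a)=z$. So a vote on $w$ against $z$ passes there, and by (1) her proposal passes too.

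The consequence holds because, at position $(g_k(x),1)$, she obtains any such $y$ by proposing it. ∎

The second lemma turns this inequality into a bound on the number of rounds.

**Lemma 2 (Counting).** *Let $c\in\mathbb R$, and suppose that every policy $x$ with $u_A(x)<c$ is improved on by one of the policies $y_1,\dots,y_m$. Then every Non-Capricious equilibrium with $T\geq m$ rounds gives the agenda setter at least $c$.*

*Proof.* Let $z_k:=g_k(x^0)$. By Lemma 1, $z_T\succeq_A\cdots\succeq_A z_0$. If $u_A(z_T)<c$, then all $T+1>m$ terms have payoff below $c$. Some $y_j$ therefore improves on two of them, say $z_k$ and $z_\ell$ with $k<\ell$. Lemma 1 now gives the contradiction

$$z_\ell\ \succeq_A\ z_{k+1}\ \succeq_A\ y_j\ \succ_A\ z_\ell. \qquad ∎$$

Theorems 1 and 2 concern all equilibria, but in their settings the refinement is automatic.

**Lemma 3.** *If the policy space is finite and preferences are strict, then every equilibrium is Non-Capricious.*

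The proof is ordinary backward induction (Appendix A.1).

**Proof of sufficiency in Theorems 1–3.** Let $\mathcal C$ be manipulable. For Theorem 1, pick one improvement on each of the $|X|-1$ policies other than the agenda setter's favorite. Apply Lemmas 2 and 3 with $c=u_A^*$.

For Theorems 2 and 3(b), let $c:=u_A^*-\delta$ and $K:=\{x\in X:u_A(x)\leq c\}$. We may assume that the compact set $K$ is nonempty, since otherwise there is nothing to prove. Each $x\in K$ is improved on by some $y$. By continuity, there are an open set $U\ni x$ and an open ball $B$ centered at $y$ such that every point of $B$ improves on every point of $U$. Finitely many of these sets, $U_1,\dots,U_m$, cover $K$. Let $T_\delta:=m$, and let $\epsilon_\delta$ be the smallest radius of the associated balls $B_1,\dots,B_m$.

Whether the game is played on $X$ or on a generic $\epsilon$-grid with $\epsilon<\epsilon_\delta$, each $B_j$ contains a feasible policy $y_j$. These policies satisfy the hypothesis of Lemma 2. This proves sufficiency in Theorem 3(b) and, by Lemma 3, in Theorem 2. ∎

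### 4.3 Existence and the Necessity of Manipulability

A single equilibrium serves for both existence and necessity. In it, indifferent voters side with the agenda setter unless rejection leads to an unimprovable policy (Appendix A.2).

**Lemma 4.** *Every game has a Non-Capricious equilibrium. If $x^0$ is unimprovable, it has one whose outcome is $x^0$.*

For Theorem 2, we also need grids through a prescribed policy (Appendix A.3).

**Lemma 5.** *Under Thin Individual Indifference, every policy belongs to a generic $\epsilon$-grid for every $\epsilon>0$.*

**Proof of existence and necessity in Theorems 1–3.** Lemma 4 gives Theorem 3(a). If $\mathcal C$ is not manipulable, there are an unimprovable $x^0$ and a $\delta>0$ with $u_A(x^0)<u_A^*-\delta$. For every $T$, Lemma 4 provides a Non-Capricious equilibrium with outcome $x^0$. This proves necessity in Theorems 1 and 3(b). For Theorem 2, Lemma 5 places $x^0$ in arbitrarily fine generic grids. It remains unimprovable in each, so the same argument applies. ∎

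## 5 Rounds, Ties, and Non-Manipulable Problems

The proof yields some further information, none of which is needed above.

**The Number of Rounds.** By Lemma 2, the bound $|X|-1$ in Theorem 1 can be replaced, for a manipulable problem, by the size of the smallest set containing an improvement on every non-favorite policy. In Theorem 3(b), $T_\delta$ can be the size of the smallest set containing an improvement on every policy worth less than $u_A^*-\delta$. Neither bound involves the size of any utility gain.

**The Role of Tie-Breaking.** Lemma 1 uses (1) in one direction only: a vote between distinct outcomes that can pass in some round must pass in the preceding round. Sufficiency therefore extends to all equilibria that satisfy Definition 1(a) and this weaker condition. ABBC's capricious counterexample (their Appendix A.3) violates it, since voters there concede ties only in the last two rounds.

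**Non-Manipulable Problems.** The unimprovable policies form a nonempty closed set. Let $e$ be the minimum of $u_A$ on it. The covering argument with $c=e-\delta$ shows that long horizons guarantee at least $e-\delta$ in every Non-Capricious equilibrium, and Lemma 4 shows that no more than $e$ can be guaranteed from all defaults. This recovers ABBC's limiting payoff bound.

With finitely many policies and strict preferences, we also recover their formula for the outcome. Appendix A.1 shows that all equilibria have the same outcome, and Appendix A.2 identifies it as $\phi^T(x^0)$, where $\phi$ is their favorite improvement map.

## 6 Conclusion

The agenda setter's power in ABBC's model comes from her ability to save a spare round for the end. Each additional round permanently uses up any improvement on the previous outcome. In a manipulable problem, finitely many improvements account for all policies that fall short of her best payoff by a given margin, so finitely many rounds rule those policies out.

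## A Appendix

### A.1 Proof of Lemma 3

Part (b) of Definition 1 is vacuous. For part (a), suppose that with $k$ rounds left, in every equilibrium and after every history, the outcome is a fixed function $g_k$ of the default. This is true for $k=0$. Now let $k+1$ rounds remain, with default $x$. By as-if-pivotal voting and strictness, proposal $a$ leads to $g_k(a)$ if $g_k(a)\succ_M g_k(x)$, and to $g_k(x)$ otherwise. The set of outcomes available to the agenda setter thus depends only on $x$ and $k$. She has a unique favorite in this set, so it is the outcome with probability one. ∎

### A.2 Proof of Lemma 4

For each policy $z$, define

$$M(z):=\begin{cases}\{w: w\succeq_M z\} & \text{if } z \text{ is improvable},\\ \{w: w\succ_M z\}\cup\{z\} & \text{otherwise.}\end{cases}$$

In both cases $z\in M(z)$. Let $\phi(z)$ maximize $u_A$ on $M(z)$. In the first case a maximizer exists because $M(z)$ is closed, being a finite union of intersections of closed upper contour sets. In the second case $z$ is itself a maximizer, and we take $\phi(z)=z$.

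Consider the following strategies at position $(x,k+1)$. The agenda setter proposes $\phi(x)$. Given any proposal $a$, put $w:=\phi^k(a)$ and $z:=\phi^k(x)$. Voter $i$ says yes exactly when $w\succ_i z$, or when $w\sim_i z$ and $z$ is improvable.

Suppose that with $k$ rounds left these strategies take each default to its image under $\phi^k$, as is true for $k=0$. Then the vote just described is on $w$ against $z$. It results in $w$ if $w\in M(z)$, and in $z$ otherwise. Every proposal therefore leads to a point of $M(z)$, and the proposal $\phi(x)$ leads to $\phi^k(\phi(x))=\phi(z)$, a best such point for the agenda setter. So her proposal is optimal, and the outcome from $(x,k+1)$ is $\phi^{k+1}(x)$. This completes the induction.

Each voter always supports an outcome that she weakly prefers, so voting is as-if pivotal and no voter gains by changing a ballot. Since the horizon is finite and no one-round deviation is profitable, the strategies form an equilibrium. It is Non-Capricious because the outcome from $(x,k)$ is $\phi^k(x)$ and ballots depend only on $(w,z)$. If $x^0$ is unimprovable, then $\phi^T(x^0)=x^0$. ∎

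### A.3 Proof of Lemma 5

Fix $x$ and $\epsilon$. Consider the finite sets that contain $x$, on which preferences are strict, and whose points are more than $\epsilon/2$ apart. The set $\{x\}$ is one of them. Their sizes are bounded, since finitely many balls of radius $\epsilon/4$ cover $X$. Let $F$ be a largest one. It suffices to show that the open set $W:=\{y:d(y,F)>\epsilon/2\}$ is empty.

Suppose not. For each player $i$ and each $z\in F$, the set $I_i(z)$ is closed. Because $z\notin W$, Thin Individual Indifference implies that it contains no nonempty open subset of $W$. Removing these finitely many sets from $W$, one at a time, therefore leaves a nonempty open set at every step. Any remaining point can be added to $F$, contradicting the choice of $F$. ∎
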